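\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\td}{\stackrel{d}{\to}}
\newcommand{\tp}{\stackrel{P}{\to}}
\newcommand{\diag}{\operatorname{diag}}

\title{An elementary proof of the asymptotic normality\\ of the all block maxima estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The All Block Maxima (ABM) estimator fits a Fr\'echet distribution to the maxima of all subsets of a given size of a sample. Oorschot and Zhou derived its asymptotic normality from a strong approximation of a weighted tail empirical process. We give a short, self-contained proof of their theorem. The indicator that a block maximum lies below a level is a product of independent factors. Multiplying out this product turns an average over all blocks into a sum of independent terms plus a negligible remainder. The only limit theorem we need is that of Lyapunov. The proof also gives the asymptotic variance of the extreme value index estimator in closed form.
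\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 62G32; secondary 62G30.

\noindent\textbf{Keywords:} Block maxima method; maximum likelihood estimation; U-statistics; heavy tails.

\section{Introduction}\label{sec:intro}

Let $X_1,\ldots,X_n$ be i.i.d.\ observations whose distribution function $F$ is in the domain of attraction of a Fr\'echet distribution. That is, with $\sigma_m=F^{\leftarrow}(1-1/m)$,
\begin{equation}\label{DoA}
\lim_{m\to\infty}F^m(\sigma_m x)=\exp(-x^{-1/\gamma}),\qquad x>0,
\end{equation}
for some $\gamma>0$, the \textit{extreme value index}. The Block Maxima (BM) approach estimates $(\gamma,\sigma_m)$ by fitting the limit in \eqref{DoA} to the maxima of blocks of $m$ observations. The Maximum Likelihood (ML) estimator was analyzed by \citet{BS18a} for disjoint blocks and by \citet{BS18b} for sliding blocks.

One may instead use all $\binom nm$ subsets of size $m$ as blocks, an idea that goes back to \citet[Chapter~5]{Segers01}. The resulting ML estimator is the All Block Maxima (ABM) estimator. \citet{OZ20} showed that it is asymptotically normal at rate $\sqrt k$, where $k=n/m$, and that it estimates $\gamma$ with a smaller variance than its disjoint and sliding counterparts. Their proof first replaces the binomial weights of the order statistics by exponential ones. It then expands a weighted tail empirical process on a growing range, using a strong approximation from \citet{CH93} and the modulus of continuity of Brownian motion. Finally, it treats the remaining order statistics separately and invokes Theorem~2.5 of \citet{BS18a}. We know of no other proof of this theorem.

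The closest related work views averages over all blocks as U-statistics of growing degree. \citet{Wager14} studies a different estimator, linear in the logarithms of block maxima. He uses the Efron--Stein decomposition to show that such a U-statistic is within $O(1/k)$ of its H\'ajek projection. \citet{OSZ23} develop a theory of extreme U-statistics by means of Hoeffding's variance formula and a quantile coupling. They point out that the ABM likelihood is a statistic of this kind. Their theorems require a location-scale invariant kernel, however, which excludes nonconstant functions of the maximum alone.

We take the U-statistic viewpoint and the coupling from these papers, but we need no theory of U-statistics. Our proof of the theorem of Oorschot and Zhou, restated as Theorem~\ref{main}, rests on three observations. First, a single inequality, valid for every block, compares the block maximum with an exactly exponential variable. No range of order statistics has to be split off. Secondly, the indicator that this variable exceeds a level is a product. Multiplying it out gives both the linear term and a bound on the remainder, and leads to the central limit theorem in Proposition~\ref{clt}. Thirdly, the log-likelihood is strictly concave in suitable coordinates, and the limiting covariance of its score involves only the mean and the variance of the logarithm of an exponential variable.

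Each of these devices has classical roots. The expansion of a product is the simplest case of the decomposition that originates with \citet{Hoeffding48}, and is familiar from work on elementary symmetric polynomials such as \citet{vEH88}. The concave parametrization is the usual one for log-concave location-scale families \citep{Pratt81}, and the maximizer is located by the argument of \citet{Cramer46}. The simplification of the score reflects its representation through the hazard rate \citep{EJ90}. Our contribution is to combine these devices into a short proof.

\section{The All Block Maxima Method: $\gamma>0$}\label{sec:method}

\subsection{Weighted Maximum Likelihood}

Fix a truncation constant $c>0$ and put $X_i^c=\max(X_i,c)$. A \textit{block} is a set $S\subset\{1,\ldots,n\}$ with $|S|=m$, and its maximum is $X_S^c=\max_{i\in S}X_i^c$. For quantities $V_S$ indexed by the blocks, write
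\[
\Pn V=\binom nm^{-1}\sum_{|S|=m}V_S .
\]
The Fr\'echet log-density with parameters $(\gamma',\sigma')\in(0,\infty)^2$ is
\begin{equation}\label{density}
l_{\gamma',\sigma'}(x)=-\log(\gamma' x)+z-e^{z},\qquad\text{where } z=-\frac1{\gamma'}\log\frac x{\sigma'} .
\end{equation}
The ABM estimator $(\hat\gamma_n,\hat\sigma_n)$ maximizes
\begin{equation}\label{likelihood}
L(\gamma',\sigma')=\sum_{i=1}^{n-m+1}\frac{\binom{n-i}{m-1}}{\binom nm}\,l_{\gamma',\sigma'}(X^c_{n-i+1:n})=\Pn\, l_{\gamma',\sigma'}(X^c),
\end{equation}
where $X^c_{1:n}\le\cdots\le X^c_{n:n}$ are the order statistics. The two expressions agree because, with ties broken arbitrarily, the $i$th largest observation is the maximum of $\binom{n-i}{m-1}$ blocks. We only use the second expression.

\subsection{Exponential Transformation}\label{subsec:exp}

Only the distribution of the sample matters. We may therefore assume that $X_i=F^{\leftarrow}(e^{-E_i})$, where $E_1,\ldots,E_n$ are i.i.d.\ standard exponential. Define
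\begin{equation}\label{TY}
T_S=m\min_{i\in S}E_i,\qquad Y_S=-\frac1\gamma\log\frac{X_S^c}{\sigma_m},
\end{equation}
for $m$ so large that $\sigma_m>0$. Each $T_S$ is exactly standard exponential, and Lemma~\ref{coupling} will show that $Y_S$ is close to $\log T_S$.

Next, change the parameters to $\theta=(\theta_1,\theta_2)^T$, with
\begin{equation}\label{theta}
\theta_1=\frac\gamma{\gamma'},\qquad \theta_2=\frac1{\gamma'}\log\frac{\sigma'}{\sigma_m}.
\end{equation}
This is a bijection onto $(0,\infty)\times\mathbb R$ that sends $(\gamma,\sigma_m)$ to $\theta_0=(1,0)^T$. At $x=X_S^c$, the variable $z$ in \eqref{density} equals $\theta_1Y_S+\theta_2$. Hence, up to a term free of the parameters, $L$ is equal to
\begin{equation}\label{Lambda}
\Lambda_n(\theta)=\Pn\left(\log\theta_1+\theta_1Y+\theta_2-e^{\theta_1Y+\theta_2}\right).
\end{equation}

\section{Asymptotic theory}\label{sec:theory}

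\subsection{Conditions}

We work under the two conditions of \citet{OZ20}. The first is a second order condition on the tail.

\begin{condition}\label{cond:tail}
For some $\gamma>0$, $\rho<0$ and some function $a$ that tends to zero and is eventually of constant sign,
\[
\lim_{t\to\infty}\frac1{a(t)}\left(\frac{1-F(tx)}{1-F(t)}-x^{-1/\gamma}\right)=x^{-1/\gamma}\,\frac{x^{\rho/\gamma}-1}{\gamma\rho},\qquad x>0 .
\]
\end{condition}

The second concerns the block size $m=m_n$. The ratio $k=n/m$ need not be an integer.

\begin{condition}\label{cond:k}
As $n\to\infty$, $k/n^{l'}\to\infty$ for some $l'>0$, and $k=O(n^l)$ for some
\[
l<\frac{\max(\rho,-1)}{\max(\rho,-1)-1/2}.
\]
\end{condition}

\subsection{Main theorem}

Let $\tau$ be the Euler--Mascheroni constant and $\Gamma$ the Gamma function.

\begin{theorem}[\citealp{OZ20}]\label{main}
Assume Conditions \ref{cond:tail} and \ref{cond:k}. With probability tending to one, the log-likelihood \eqref{likelihood} has a unique maximizer $(\hat\gamma_n,\hat\sigma_n)$, and as $n\to\infty$,
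\[
\sqrt k\left(\frac1{\hat\gamma_n}-\frac1\gamma,\ \frac{\hat\sigma_n}{\sigma_m}-1\right)^T\td N(0,M\Sigma M^T).
\]
Here
\[
M=\frac6{\pi^2}\begin{bmatrix}\gamma^{-2}&\gamma^{-1}(1-\tau)&-\gamma^{-2}\\ \tau-1&-\gamma(\Gamma''(2)+1)&1-\tau\end{bmatrix},
\]
\[
\Sigma=\begin{bmatrix}
\gamma^2p&-\frac\gamma2(1-\tau+\log2)&\gamma^2q\\
-\frac\gamma2(1-\tau+\log2)&\frac12&-\gamma\log2\\
\gamma^2q&-\gamma\log2&2\gamma^2\log2
\end{bmatrix},
\]
with $q=(3-\tau-\frac12\log2)\log2-\pi^2/12$ and
\begin{align*}
p={}&\tfrac12(\tau+\log8-1)-\tfrac1{12}\left(\pi^2-6(\tau+\log2)+6(\tau+\log2)^2\right)\\
&-(1-\tau-\log2)+(2-\tau)(1-\tau).
\end{align*}
\end{theorem}

In particular, Appendix~\ref{app} shows that $\sqrt k(\hat\gamma_n-\gamma)$ has asymptotic variance
\begin{equation}\label{closed}
\left(\frac3{\pi^2}+\frac{18(\log2)^2}{\pi^4}\right)\gamma^2\approx0.393\,\gamma^2 .
\end{equation}

\begin{remark}
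The conditions enter the proof only through the following consequence, established in Lemma~\ref{tail}: for some $A>0$ and $0<\beta\le1$,
\begin{equation}\label{Hall}
1-F(x)=Ax^{-1/\gamma}\left(1+O(x^{-\beta/\gamma})\right)\ \text{ as }x\to\infty,\qquad k\to\infty,\qquad \sqrt k\,m^{-\beta}\to0 .
\end{equation}
The theorem therefore holds under \eqref{Hall} alone. This allows $k$ to grow arbitrarily slowly, and it includes the exact Pareto distribution.
\end{remark}

The probabilistic content of Theorem~\ref{main} lies in the next proposition, which does not involve $F$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix, and $C$ for a finite constant that may change from line to line and does not depend on $n$ or $S$.

\begin{proposition}\label{clt}
Let $g:(0,\infty)\to\mathbb R^d$ be continuously differentiable with $|g'(u)|\le C(u+1/u)$. Put
\[
\bar g=\int_0^\infty g(u)e^{-u}\,du,\qquad \zeta(s)=\int_s^\infty g'(u)e^{-u}\,du .
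\]
If $k\to\infty$ and $m\to\infty$, then
\[
\sqrt k\left(\Pn g(T)-\bar g\right)\td N\left(0,\int_0^\infty\zeta(s)\zeta(s)^T\,ds\right).
\]
\end{proposition}

The proofs are given in Section~\ref{sec:proofs}.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

The first lemma is a standard fact about second order regular variation; see \citet[Section~2.3]{dHF06} for the general theory. We include a direct proof.

\begin{lemma}\label{tail}
Conditions \ref{cond:tail} and \ref{cond:k} imply \eqref{Hall}.
\end{lemma}

\begin{proof}
By Condition~\ref{cond:k}, $k\to\infty$, and we can choose $0<\beta<\min(-\rho,1)$ with $l<\beta/(\beta+1/2)$. Then $\sqrt k\,m^{-\beta}=k^{\beta+1/2}n^{-\beta}\to0$.

Let $\phi(t)=\log\left(t^{1/\gamma}(1-F(t))\right)$. Condition~\ref{cond:tail} gives, for each $x>0$,
\begin{equation}\label{phi}
\phi(tx)-\phi(t)=a(t)\left(\frac{x^{\rho/\gamma}-1}{\gamma\rho}+o(1)\right),\qquad t\to\infty.
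\end{equation}
Put $d(t)=\phi(2t)-\phi(t)$. Taking $x=2$ and $x=4$ in \eqref{phi} shows that $d(2t)/d(t)\to2^{\rho/\gamma}<2^{-\beta/\gamma}$. So for large $t$, doubling $t$ does not increase the locally bounded function $t^{\beta/\gamma}|d(t)|$, and hence $d(t)=O(t^{-\beta/\gamma})$. Summing a geometric series, we find that $\lim_{j\to\infty}\phi(2^jt)$ exists and equals $\phi(t)+O(t^{-\beta/\gamma})$. By \eqref{phi}, this limit does not depend on $t$. Calling it $\log A$ gives \eqref{Hall}.
\end{proof}

The second lemma handles the departure from the Fr\'echet model and the truncation at once.

\begin{lemma}\label{coupling}
Under \eqref{Hall}, for all large $m$ and all blocks $S$,
\[
|Y_S-\log T_S|\le Cm^{-\beta}(1+T_S)\qquad\text{and}\qquad Y_S\le\log T_S+C .
\]
\end{lemma}

\begin{proof}
For $x=F^{\leftarrow}(1-s)$ we have $1-F(x)\le s\le1-F(x-)$. As $s\downarrow0$, $x\to\infty$ and both bounds are $Ax^{-1/\gamma}(1+O(x^{-\beta/\gamma}))$. Therefore
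\begin{equation}\label{quantile}
\gamma^{-1}\log F^{\leftarrow}(1-s)=\log(A/s)+O(s^\beta).
\end{equation}
For $t>0$, define
\[
Q(t)=\max\left(F^{\leftarrow}(e^{-t}),c\right),\qquad \Delta(t)=-\gamma^{-1}\log Q(t)-\log(t/A).
\]
Applying \eqref{quantile} with $s=1-e^{-t}=t(1+O(t))$ gives $\Delta(t)=O(t^\beta)$ on some interval $(0,t_0]$. For $t\ge t_0$ we have $c\le Q(t)\le Q(t_0)$, so that $\Delta(t)=-\log t+O(1)$. Consequently,
\[
|\Delta(t)|\le Ct^\beta\quad\text{and}\quad\Delta(t)\le C\qquad\text{for all }t>0 .
\]
Since $Q$ is nonincreasing, $X_S^c=Q(T_S/m)$. Thus \eqref{quantile} with $s=1/m$ yields
\[
Y_S-\log T_S=\Delta(T_S/m)+O(m^{-\beta}),
\]
where the last term is deterministic and free of $S$. Both claims follow, as $T_S^\beta\le1+T_S$.
\end{proof}

\subsection{Proof of Proposition \ref{clt}}

\begin{proof}
We begin with indicators. For $u>0$, let $\varepsilon_i(u)=e^{u/m}\,\ind\{mE_i>u\}-1$. These variables are i.i.d.\ in $i$, with
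\begin{equation}\label{eps}
\E\varepsilon_i(u)=0,\qquad \E\varepsilon_i(u)\varepsilon_i(v)=e^{\min(u,v)/m}-1,
\end{equation}
and
\[
\ind\{T_S>u\}=e^{-u}\prod_{i\in S}\left(1+\varepsilon_i(u)\right).
\]
Multiply out the product and average over $S$. A given set of $j\le m$ indices is contained in a fraction $w_j=\binom mj/\binom nj\le k^{-j}$ of the blocks, and $w_1=1/k$. Hence
\begin{equation}\label{expansion}
\Pn\ind\{T>u\}-e^{-u}=e^{-u}\left(\frac1k\sum_{i=1}^n\varepsilon_i(u)+R(u)\right),\qquad
R(u)=\sum_{2\le|I|\le m}w_{|I|}\prod_{i\in I}\varepsilon_i(u),
\end{equation}
where $I$ runs over subsets of $\{1,\ldots,n\}$. Products over different sets $I$ are orthogonal. Since $\binom njw_j^2=\binom mjw_j$, the binomial theorem gives
\begin{equation}\label{remainder}
\E R(u)^2=\sum_{j=2}^m\binom mjw_j\,(e^{u/m}-1)^j\le\frac{e^u-1}{k^2}.
\end{equation}

Next we integrate over $u$. The bound on $g'$ ensures that
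\[
b:=\int_0^\infty|g'(u)|\,e^{-u}(e^u-1)^{1/2}\,du<\infty .
\]
Integrating the identity $g(t)-g(t')=\int_0^\infty g'(u)(\ind\{t>u\}-\ind\{t'>u\})\,du$ against $e^{-t'}dt'$ shows that $g(t)-\bar g=\int_0^\infty g'(u)(\ind\{t>u\}-e^{-u})\,du$. So, by \eqref{expansion},
\[
\sqrt k\left(\Pn g(T)-\bar g\right)=\frac1{\sqrt k}\sum_{i=1}^n\eta_i+\sqrt k\int_0^\infty g'(u)e^{-u}R(u)\,du,\qquad
\eta_i=\int_0^\infty g'(u)e^{-u}\varepsilon_i(u)\,du .
\]
By \eqref{remainder}, the expected norm of the last term is at most $b/\sqrt k\to0$.

It remains to apply Lyapunov's theorem to the i.i.d.\ centered vectors $\eta_i$. By \eqref{eps}, we have $m\E\varepsilon_1(u)\varepsilon_1(v)=\int_0^{\min(u,v)}e^{s/m}\,ds$. The covariance matrix of $k^{-1/2}\sum_i\eta_i$ is therefore
\[
m\E\eta_1\eta_1^T=\int_0^\infty\zeta(s)\zeta(s)^Te^{s/m}\,ds\to\int_0^\infty\zeta(s)\zeta(s)^T\,ds .
\]
Here Fubini's theorem and dominated convergence apply because $b<\infty$ and $\int_0^{\min(u,v)}e^s\,ds\le(e^u-1)^{1/2}(e^v-1)^{1/2}$. Further, $|\varepsilon_1(u)|\le e^{u/m}$, so for $m\ge2$,
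\[
\E|\varepsilon_1(u)|^3\le e^{u/m}(e^{u/m}-1)\le ue^u/m .
\]
Minkowski's integral inequality then gives
\[
\left(\E|\eta_1|^3\right)^{1/3}\le m^{-1/3}\int_0^\infty|g'(u)|\,u^{1/3}e^{-2u/3}\,du\le Cm^{-1/3}.
\]
Thus $nk^{-3/2}\E|\eta_1|^3\le Ck^{-1/2}\to0$, which is Lyapunov's condition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By Lemma~\ref{tail}, \eqref{Hall} holds, and in particular $k,m\to\infty$. Differentiating \eqref{Lambda} gives $\nabla\Lambda_n(\theta_0)=\Pn g(e^Y)$ and $\nabla^2\Lambda_n(\theta)=-\Pn H(\theta,Y)$, where
\[
g(u)=\begin{pmatrix}1+(1-u)\log u\\1-u\end{pmatrix},\qquad
H(\theta,y)=\begin{bmatrix}\theta_1^{-2}&0\\0&0\end{bmatrix}+e^{\theta_1y+\theta_2}\begin{bmatrix}y^2&y\\y&1\end{bmatrix}.
\]
The matrix $H$ is positive definite, so $\Lambda_n$ is strictly concave. Any critical point is therefore its unique global maximizer.

\smallskip
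\noindent\textit{Step 1: the exponential variables.} Put $\mu=1-\tau$. Recall that the logarithm of a standard exponential variable has mean $-\tau$ and variance $\pi^2/6$, that $\Gamma'(2)=\mu$, and that $1+\Gamma''(2)=\mu^2+\pi^2/6$. In particular, $\bar g=0$. Since $|\log u|$ and $(\log u)^2$ are at most $u+1/u$, Proposition~\ref{clt} applies to $g(u)$ and to the entries of $H(\theta_0,\log u)$.

With $h(u)=(1+\log u,\,1)^T$, we have $g'(u)e^{-u}=\left(e^{-u}h(u)\right)'$, so that $\zeta(s)=-e^{-s}h(s)$. Consequently,
\begin{equation}\label{J}
\sqrt k\,\Pn g(T)\td N(0,J),\qquad
J=\int_0^\infty h(s)h(s)^Te^{-2s}\,ds=\frac12\begin{bmatrix}(\mu-\log2)^2+\pi^2/6&\mu-\log2\\ \mu-\log2&1\end{bmatrix},
\end{equation}
because $1+\log s$ has mean $\mu-\log2$ and variance $\pi^2/6$ under the density $2e^{-2s}$. Moreover,
\begin{equation}\label{K}
\Pn H(\theta_0,\log T)\tp K:=\begin{bmatrix}1+\Gamma''(2)&\Gamma'(2)\\ \Gamma'(2)&1\end{bmatrix}=\begin{bmatrix}\mu^2+\pi^2/6&\mu\\ \mu&1\end{bmatrix},
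\end{equation}
and $K$ is positive definite.

\smallskip
\noindent\textit{Step 2: from $\log T$ to $Y$.} For $|\theta-\theta_0|\le1/2$ and $y\in\mathbb R$, the derivative of $y\mapsto g(e^y)$ and all first order partial derivatives of $H$ are bounded by $C(1+e^{2y})$. By Lemma~\ref{coupling}, $e^y\le CT_S$ for all $y$ between $Y_S$ and $\log T_S$. The mean value inequality and the same lemma then give
\begin{align*}
|g(e^{Y_S})-g(T_S)|&\le Cm^{-\beta}(1+T_S)^3,\\
|H(\theta,Y_S)-H(\theta_0,\log T_S)|&\le C\left(m^{-\beta}+|\theta-\theta_0|\right)(1+T_S)^3 .
\end{align*}
The average $\Pn(1+T)^3$ is $O_p(1)$, since its expectation is a finite constant. As $\sqrt k\,m^{-\beta}\to0$, we obtain from \eqref{J} and \eqref{K} that
\begin{equation}\label{two}
\sqrt k\,\nabla\Lambda_n(\theta_0)\td N(0,J),\qquad \sup_{|\theta-\theta_0|\le k^{-1/4}}\left|\nabla^2\Lambda_n(\theta)+K\right|\tp0 .
\end{equation}

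\smallskip
\noindent\textit{Step 3: the maximizer.} By \eqref{two}, uniformly on the ball $|\theta-\theta_0|\le k^{-1/4}$,
\begin{equation}\label{gradient}
\nabla\Lambda_n(\theta)=\nabla\Lambda_n(\theta_0)-\left(K+o_p(1)\right)(\theta-\theta_0).
\end{equation}
Let $\kappa>0$ be the smallest eigenvalue of $K$. Uniformly on the boundary of the ball,
\[
(\theta-\theta_0)^T\nabla\Lambda_n(\theta)\le O_p(k^{-3/4})-\left(\kappa+o_p(1)\right)k^{-1/2},
\]
which is negative with probability tending to one. On that event, the maximum of $\Lambda_n$ over the ball is attained at an interior point $\hat\theta$. This point is critical, and hence it is the unique global maximizer. Setting $\theta=\hat\theta$ in \eqref{gradient} yields
\[
\sqrt k\,(\hat\theta-\theta_0)=\left(K+o_p(1)\right)^{-1}\sqrt k\,\nabla\Lambda_n(\theta_0)\td N(0,K^{-1}JK^{-1}).
\]
Finally, \eqref{theta} gives $1/\hat\gamma_n=\hat\theta_1/\gamma$ and $\hat\sigma_n/\sigma_m=\exp(\gamma\hat\theta_2/\hat\theta_1)$. By the delta method, the vector in the theorem converges in distribution to $N(0,DK^{-1}JK^{-1}D)$, where $D=\diag(1/\gamma,\gamma)$. Appendix~\ref{app} checks that this covariance matrix equals $M\Sigma M^T$.
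\end{proof}

\appendix
\section{The covariance matrix}\label{app}

Let
\[
B=\begin{bmatrix}1/\gamma&0&-1/\gamma\\0&-1&0\end{bmatrix},\qquad\text{and note that}\qquad
K^{-1}=\frac6{\pi^2}\begin{bmatrix}1&-\mu\\-\mu&\Gamma''(2)+1\end{bmatrix}.
\]
Direct multiplication gives $M=DK^{-1}B$, so it suffices to show that $B\Sigma B^T=J$. Collecting terms in the definitions of $p$ and $q$, we find
\[
p=\frac{\mu^2}2+q,\qquad q=(2+\mu)\log2-\frac{(\log2)^2}2-\frac{\pi^2}{12}.
\]
Therefore
\begin{align*}
(B\Sigma B^T)_{11}&=p-2q+2\log2=\tfrac12\left((\mu-\log2)^2+\pi^2/6\right),\\
(B\Sigma B^T)_{12}&=\tfrac12(\mu+\log2)-\log2=\tfrac12(\mu-\log2),\\
(B\Sigma B^T)_{22}&=\tfrac12,
\end{align*}
in agreement with \eqref{J}. Lastly,
\[
(K^{-1}JK^{-1})_{11}=\frac{36}{\pi^4}\,(1,-\mu)\,J\,(1,-\mu)^T=\frac{18}{\pi^4}\left(\frac{\pi^2}6+(\log2)^2\right),
\]
and \eqref{closed} follows because $\hat\gamma_n=\gamma/\hat\theta_1$.

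\end{document}
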